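\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\F}{\mathfrak F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

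\title[Sharp adjunction inequalities for Bauer--Furuta type invariants]{Sharp adjunction and Bennequin inequalities for the Bauer--Furuta type invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a 4-manifold with contact boundary and $b_3(W)=0$ whose Bauer--Furuta type invariant is non-zero. We prove the adjunction inequality for closed surfaces of arbitrary self-intersection in $W$, with the optimal constant, and the Bennequin inequality for surfaces with Legendrian boundary. We extend the invariant to all values of $b_3$, show that Weinstein 2-handles and blow-ups preserve it, and prove the inequalities in that generality, apart from one borderline case. For closed 4-manifolds with $b_1=0$, we bound the failure of the adjunction inequality by a divisibility of the $S^1$-equivariant Bauer--Furuta invariant. As an application, symplectic surfaces of genus at least two remain genus minimizing in certain connected sums of symplectic 4-manifolds.
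\end{abstract}

\maketitle

\section{Introduction}

Gauge theory bounds the genus of surfaces in a 4-manifold from below. For a closed surface $\Sigma$ in a 4-manifold with a $\Spinc$ structure $\s$, the quantity that it controls is the even integer
\[
\lambda(\Sigma)=|\langle c_1(\s),[\Sigma]\rangle|+[\Sigma]\cdot[\Sigma].
\]
The model is the inequality $\lambda(\Sigma)\le 2g(\Sigma)-2$ of Kronheimer and Mrowka \cite{KM94}, for positive genus and non-negative self-intersection. Negative self-intersection is harder. Fintushel and Stern \cite{FS} treated immersed spheres, and Ozsv\'ath and Szab\'o \cite{OS} proved the inequality in positive genus for closed 4-manifolds of Seiberg--Witten simple type. For a 4-manifold $W$ with contact boundary $(Y,\xi)$, Mrowka and Rollin \cite{MR} derived a Bennequin inequality from the non-vanishing of the integer invariant $\m(W,\xi,\s)$ of \cite{KM97}.

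When $b_3(W)=0$, Iida \cite{I} refined $\m$ to a stable homotopy class $\Psi(W,\xi,\s)$, which survives in some connected sums where $\m$ vanishes. Iida, Mukherjee and Taniguchi \cite[Theorems 1.1 and 3.1]{IMT} proved that $\Psi\ne0$ implies the adjunction inequality for closed surfaces with $[\Sigma]\cdot[\Sigma]\ge0$.

The closest later work is by Iida, Konno and Taniguchi \cite{IKT}. For a closed manifold $X$ with $b_1(X)=0$ and non-zero non-equivariant Bauer--Furuta invariant, they prove a Bennequin inequality in $X\setminus\operatorname{int}D^4$. They deduce the bound $\lambda(\Sigma)\le 2g(\Sigma)$ for any self-intersection, which is weaker than the adjunction inequality by $2$. This generalizes a theorem of Baraglia \cite{Ba}; see also \cite{KNY} for manifolds with an odd Seiberg--Witten invariant. Relations for the equivariant invariant along embedded and immersed spheres are proved in \cite{DSS} and \cite{KKNY}.

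Our main theorem removes the condition on the self-intersection, closes the gap of $2$, and allows surfaces with boundary in any $(Y,\xi)$. All surfaces are smoothly embedded, compact, connected and oriented.

\begin{thm}\label{main}
Let $W$ be a compact 4-manifold with contact boundary $(Y,\xi)$ and $b_3(W)=0$. Suppose that $\Psi(W,\xi,\s)\neq0$.
\begin{enumerate}
\item[(i)] Every closed surface $\Sigma\subset W$ satisfies
\[
|\langle c_1(\s),[\Sigma]\rangle|+[\Sigma]\cdot[\Sigma]\le\max\{2g(\Sigma)-2,\,0\}.
\]
\item[(ii)] Every properly embedded surface $\Sigma\subset W$ bounded by a non-empty Legendrian link $L$ satisfies
\[
tb(L,\Sigma)+|r(L,\Sigma)|\le-\chi(\Sigma).
\]
\item[(iii)] Every sphere of non-negative self-intersection in $W$ represents a torsion class in $H_2(W;\Z)$.
\end{enumerate}
\end{thm}

Part (iii) strengthens \cite[Theorem 1.1]{IMT}, whose conclusion concerns $H_2(W,Y;\Z)$. Part (i) is the best possible statement about the three numbers involved.

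\begin{prop}\label{optimal}
Let $g\ge0$, $m$ and $c$ be integers with $c\equiv m \pmod 2$ and $|c|+m\le\max\{2g-2,0\}$. Then some $(W,\xi,\s)$ as in Theorem \ref{main} contains a closed surface $\Sigma$ of genus $g$ with $[\Sigma]\cdot[\Sigma]=m$ and $\langle c_1(\s),[\Sigma]\rangle=c$.
\end{prop}

In Section \ref{inv} we define $\Psi$ with no assumption on $b_3$, as a twisted framed bordism class. Theorem \ref{main} is a special case of the following result, because $H_1(W,Y;\Q)$ has dimension $b_3(W)$.

\begin{thm}\label{general}
Let $W$ be any compact 4-manifold with contact boundary $(Y,\xi)$, and suppose that $\Psi(W,\xi,\s)\ne0$. Then conclusions {\rm(ii)} and {\rm(iii)} of Theorem \ref{main} hold, and every closed surface satisfies $\lambda(\Sigma)\le2g(\Sigma)$. Moreover, $\lambda(\Sigma)\le2g(\Sigma)-2$ if $g(\Sigma)\ge1$ and at least one of the following holds:
\begin{enumerate}
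\item[(a)] the map $H_1(\Sigma;\Q)\to H_1(W,Y;\Q)$ is not injective;
\item[(b)] $[\Sigma]\cdot[\Sigma]\ge0$;
\item[(c)] $\m(W,\xi,\s)\neq0$.
\end{enumerate}
\end{thm}

We do not know whether $\lambda(\Sigma)=2g(\Sigma)>0$ can occur when all three conditions fail. This would require $b_3(W)\ge2g(\Sigma)$, so the question does not arise for Iida's original invariant.

One ingredient of the proof is a stable homotopy version of the excision theorem of Mrowka and Rollin \cite[Theorem D]{MR}.

\begin{thm}\label{natural}
Let $(Z,\omega)$ be a strong symplectic cobordism from $(Y,\xi)$ to $(Y',\xi')$ with $H^0(Z,Y';\Z)=H^1(Z,Y';\Z)=0$. Then $\Psi(W,\xi,\s)$ is carried to $\Psi(W\cup Z,\xi',\s\cup\s_\omega)$ by an isomorphism of the groups in which they lie.
\end{thm}

\begin{rem}
The other ingredient is a vanishing theorem. Following Ozsv\'ath and Szab\'o \cite{OS}, we stretch along the boundary of a very negative disk bundle, where all solutions are reducible \cite{MOY} and the Dirac operator has a cokernel. They compute the Euler class of this cokernel and then use simple type. We instead add a nowhere zero section of the cokernel to the Dirac equation, and show that no solution remains. Such a section can exist because the contact end removes the $S^1$-symmetry. This step needs only compactness, and no gluing theorem.

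The estimates on the symplectic end are versions of those in \cite{KM97,MR}. The passage from closed surfaces to Legendrian links is the one in \cite{MR,IKT}, and the proof of (iii) adapts an idea from \cite{FS}.
\end{rem}

\subsection{Closed 4-manifolds}
Let $X$ be closed with $b_1(X)=0$, and put $m=(c_1(\s)^2-\sigma(X))/8$. The Bauer--Furuta invariant \cite{BF} is an equivariant stable class
\[
BF(X,\s)\in\{(\C^m)^+,(\R^{b_2^+})^+\}^{S^1}.
\]
Let $\dv(X,\s)$ be the supremum of the integers $j\ge0$ such that $BF(X,\s)$ is the restriction of a class defined on $(\C^{m+j})^+$. Since $S^0\to\C^+$ is non-equivariantly null-homotopic, $\dv(X,\s)=0$ whenever $BF(X,\s)$ is non-equivariantly non-zero.

\begin{thm}\label{closed}
Let $X$ be a closed 4-manifold with $b_1(X)=0$. Every closed surface $\Sigma\subset X$ satisfies
\[
\lambda(\Sigma)\le\max\{2g(\Sigma)-2,\ 2\dv(X,\s)\}.
\]
In particular, the bound $2g(\Sigma)$ in \cite[Theorem 1.1]{IKT} improves to $2g(\Sigma)-2$.
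\end{thm}

\begin{rem}
The term $2\dv(X,\s)$ is needed. For $X=\#^j\CPb$ and $c_1(\s)=3\sum E_i$ we have $\dv(X,\s)=j$ by \cite[Proposition 4.1]{B}, and the sphere in the class $\sum E_i$ has $\lambda=2j$. We do not know whether the term can be replaced by $0$ when $b_2^+\ge2$ and $BF(X,\s)\neq0$. By the blow-up formula, that would imply the simple type conjecture for manifolds with $b_1=0$.
\end{rem}

\subsection{Minimal genus in connected sums}
The next corollary extends the symplectic Thom conjecture to manifolds whose integer invariants may all vanish. It is new for surfaces of negative self-intersection.

\begin{cor}\label{sums}
Let $W$ be a weak symplectic filling with $b_3(W)=0$. Let $X_0,\dots,X_j$, where $0\le j\le3$, be closed 4-manifolds with $b_1=0$. Assume that $X_0$ is negative definite, and that each $X_i$ with $i\ge1$ is symplectic with $b_2^+(X_i)\equiv3\pmod4$. Then a closed symplectic surface of genus at least two, in $W$ or in one of $X_1,\dots,X_j$, minimizes the genus in its homology class in $W\#X_0\#\cdots\#X_j$.
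\end{cor}

Taking $W=D^4$ gives the same statement for the closed connected sum. We do not remove the congruence on $b_2^+$, which is needed for the non-vanishing of $\Psi$.

\begin{cor}\label{ot}
If $\xi$ is overtwisted, then $\Psi(W,\xi,\s)=0$ for every $W$ and $\s$.
\end{cor}

Section \ref{pre} contains the definition of $\Psi$ and the estimates that we need. Theorem \ref{natural} is proved in Section \ref{nat}, Theorem \ref{general} in Section \ref{adj}, and Theorem \ref{closed} in Section \ref{eq}. The applications are proved in Section \ref{app}.

\section{Preliminaries}\label{pre}

\subsection{Contact and symplectic geometry}\label{geom}
Throughout, $W$ is compact, connected and oriented. Its boundary $Y$ is non-empty, possibly disconnected, and carries a positive cooriented contact structure $\xi$. A $\Spinc$ structure $\s$ on $W$ always comes with an identification $\s|_Y\cong\s_\xi$.

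Let $\Sigma\subset W$ be bounded by a Legendrian link $L$. As in \cite{MR}, $tb(L,\Sigma)$ is the self-intersection number of $\Sigma$ relative to the contact framing. The number $r(L,\Sigma)$ is the Chern number of $\det\s$ on $\Sigma$ relative to the tangent vector field of $L$, viewed as a section of $\xi\cong\det\s|_Y$.

We use two kinds of strong symplectic cobordisms $Z$ from $Y$ to $Y'$. Each is obtained from $Y'\times[0,1]$ by attaching 2-handles, so it satisfies the hypothesis of Theorem \ref{natural}.

\smallskip
(B) \emph{Blow-up.} Blow up a point in a piece of the symplectization of $Y$. Then $W\cup Z=W\#\CPb$, and the exceptional sphere $E$ has $\langle c_1,E\rangle=1$. If $\langle c_1(\s),[\Sigma]\rangle\ge0$, then tubing a closed surface $\Sigma$ to $E$ lowers its self-intersection by one, and preserves $g(\Sigma)$ and $\lambda(\Sigma)$.

\smallskip
(H) \emph{Weinstein 2-handles.} Attach these along the $|L|$ components of $L$ \cite{We}. The cores close up $\Sigma$ to a surface $\widehat\Sigma$ with
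\begin{equation}\label{cap}
\lambda(\widehat\Sigma)=tb(L,\Sigma)+|r(L,\Sigma)|-|L|,\qquad \chi(\widehat\Sigma)=\chi(\Sigma)+|L|;
\end{equation}
see \cite{Go,MR}.

\subsection{The Bauer--Furuta type invariant}\label{inv}
Choose a contact form $\theta$, and let $W^+=W\cup([1,\infty)\times Y)$. The end carries the almost K\"ahler cone structure of \cite{KM97}, with $\omega=\frac12d(s^2\theta)$ and metric $ds^2+s^2g_Y$. On an almost K\"ahler manifold we have $S^+=\Lambda^{0,0}\oplus\Lambda^{0,2}$, and we write $\Phi=(\alpha,\beta)$. There is a canonical configuration $\gamma_0=(A_0,\Phi_0)$, with $\Phi_0=(1,0)$ and $D_{A_0}\Phi_0=0$. Extend the metric and $\gamma_0$ over $W$, with $\Phi_0$ vanishing away from a collar.

For $\gamma=(A,\Phi)$ and $A=A_0+a$, put
\[
\F(\gamma)=\bigl(\rho(d^+a)-(\Phi\Phi^*)_0+\nu,\ D^+_A\Phi\bigr).
\]
The perturbation $\nu$ is a smooth traceless hermitian endomorphism of $S^+$ that equals $(\Phi_0\Phi_0^*)_0$ on the cone. Fix $k\geq4$, and set
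\[
\cC=\gamma_0+L^2_k,\qquad \cG=\{u:W^+\to S^1\mid 1-u\in L^2_{k+1}\},\qquad \cB=\cC/\cG .
\]
Let $\mathbf d_\gamma$ be the infinitesimal gauge action, and let $\cD_\gamma=\mathbf d_\gamma^*\oplus d\F_\gamma$.

We use the following facts from \cite[Sections 2 and 3]{KM97}. The action of $\cG$ is free and $\cB$ is a Hilbert manifold. The operators $\cD_\gamma$ are Fredholm, of an index $d(\s)$, and their determinant line is orientable. The moduli space $\cM=\F^{-1}(0)/\cG$ is compact, and it is regular for generic $\nu$. The same holds for paths of choices. The invariant $\m$ is the signed count of $\cM$ if $d(\s)=0$, and is zero otherwise. By unique continuation, regularity can be achieved by varying $\nu$ on an open subset of $W$.

The identity component of $\cG$ is contractible and $\pi_0\cG=H^1(W,Y;\Z)$. So $\cB$ has the homotopy type of a torus of dimension $b_3(W)$. Let $\Omega(W,\s)$ be the bordism group of closed $d(\s)$-manifolds $Q$ equipped with a map $j:Q\to\cB$ and a stable isomorphism $TQ\cong j^*\ind\cD$. A regular moduli space is such a manifold, because $T\cM=\ker\cD$. We define
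\[
\Psi(W,\xi,\s)=[\cM]\in\Omega(W,\s).
\]
A path of choices identifies the groups and gives a bordism between the moduli spaces. Thus the vanishing of $\Psi$ depends only on $(W,\xi,\s)$. Clearly $\m\ne0$ implies $\Psi\ne0$. The same bordism argument gives the following criterion.

\smallskip
(V) \emph{Let $p$ be a smooth gauge equivariant perturbation of $\F$ whose derivative is everywhere a compact operator. If the zeros of $\F-tp$, for $t\in[0,1]$, form a compact set modulo $\cG$, and $\F-p$ has no zeros, then $\Psi=0$.}

\smallskip
When $b_3(W)=0$ the space $\cB$ is contractible. So $\Omega(W,\s)=\pi^S_{d(\s)}$ up to sign, and $\Psi$ is the invariant of \cite{I}. Indeed, that invariant is the finite dimensional approximation of $\F$ in a weighted global slice, where the map is the sum of a linear Fredholm map and a compact map. Its Pontryagin--Thom manifold is the regular zero set, framed by contracting the derivative to the linear part. By exponential decay this zero set is $\cM$. Changing the slice and removing the weight, as in \cite[Section 3]{I}, deforms the family of derivatives to $\cD$ through Fredholm families whose kernels over $\cM$ are $T\cM$. The framings then agree, since the index bundle over a contractible space has only one stable trivialization, up to homotopy and sign.

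\subsection{A priori estimates}\label{est}
We need estimates that are uniform in two parameters $\tau$ and $T$.

Let $Z$ be as in Theorem \ref{natural}. Complete it by the cones $(0,1]\times Y$ and $[1,\infty)\times Y'$, and choose a compatible almost complex structure that is conical on both. Multiply the form and the metric by $\tau^2$. The result contains the cone $(0,\tau]\times Y$. Replacing $(0,1]\times Y$ by $W$ gives a manifold $W^+_\tau$, as in \cite{MR}. It is $(W\cup Z)^+$ for a particular choice of data. We write $W^+_\infty=W^+$.

For $R\le\tau$, let $O_R$ be the part of $W_\tau^+$ beyond $\{s=R\}$. Fix a large $s_0$, take $\tau\gg s_0$, and put $O=O_{s_0}$. Then $O$ has uniformly bounded geometry, and its unit balls are as close to those of $\C^2$ as we wish. On $O$ let $\nabla'$ be the diagonal part of $\nabla_A$, and define the gauge invariant density
\[
e(\gamma)=|da|^2+|\nabla'\alpha|^2+|\nabla'\beta|^2+(1-|\Phi|^2)^2+|\beta|^2 .
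\]

We also allow a product neck $[1,T]\times M$ in the interior, on which $\nu=0$, $\Phi_0=0$, and $A_0$ is pulled back from a connection with flat determinant. Let $\cL$ be the Chern--Simons--Dirac functional of $M$. The energy on the neck is, in temporal gauge,
\[
\mathcal E(\gamma)=\int_1^T\bigl(\|\dot\gamma\|^2+\|\operatorname{grad}\cL\|^2\bigr)\,dt .
\]
The complement $X_c$ of the neck and of $O$ has compact closure and carries fixed data. The next lemma also applies to closed manifolds, with $O$ empty.

\begin{lem}\label{energy}
There is a constant $C$, independent of $T$ and $\tau$, such that every $\gamma\in\cC$ satisfies
\[
\mathcal E(\gamma)+\int_{X_c}\bigl(|da|^2+|\nabla_A\Phi|^2+|\Phi|^4\bigr)+\int_Oe(\gamma)\le C\bigl(1+\|\F(\gamma)\|_{L^2}^2\bigr).
\]
\end{lem}

\begin{proof}
By density we may assume that $\gamma-\gamma_0$ has compact support. Use the norm $|x|^2=\frac12\tr x^2$ on traceless hermitian endomorphisms. The Weitzenb\"ock formula reads $D_A^-D_A^+=P_A+\rho(d^+a)$, where $P_A=\nabla_A^*\nabla_A+\mathcal R$ and $\mathcal R$ does not depend on $a$. Since $|\rho(d^+a)|^2=2|d^+a|^2$ and $\int da\wedge da=0$, we obtain
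\begin{equation}\label{identity}
\|\F(\gamma)\|^2=\int |da|^2+\operatorname{Re}\langle P_A\Phi,\Phi\rangle+|(\Phi\Phi^*)_0-\nu|^2+\tr\bigl(\rho(d^+a)\nu\bigr).
\end{equation}

In the almost K\"ahler region write $\nabla_A=\nabla'+b$. The off-diagonal part $b$ is given by the Nijenhuis tensor and does not depend on $a$. For $a=0$, both $P_A$ and $\nabla'$ annihilate $\Phi_0$. As $P_A$ is formally self-adjoint, it follows that
\[
P_A=\nabla'^*\nabla'+\begin{pmatrix}0&\mathcal N^*\\ \mathcal N&\mathcal R'\end{pmatrix},\qquad \mathcal N\alpha=-2\sum_ib_i\nabla'_i\alpha ,
\]
with $\mathcal R'$ of order zero. Both $b$ and $\mathcal R'$ are small on $O$. Integrating by parts, we replace the second term of \eqref{identity} by
\[
|\nabla'\Phi|^2+2\operatorname{Re}\langle\mathcal N\alpha,\beta\rangle+\langle\mathcal R'\beta,\beta\rangle
\]
on $O$, and by $|\nabla_A\Phi|^2+\langle\mathcal R\Phi,\Phi\rangle$ elsewhere. These two densities differ by the divergence of a vector field bounded by $C|\Phi|^2$. So passing from one to the other with a cut-off on $\{s_0-1\le s\le s_0\}$ costs at most $C|\Phi|^2$ there.

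On $O$ the third term of \eqref{identity} is $\frac14(1-|\Phi|^2)^2+|\beta|^2$, and the fourth is a constant multiple of $i\,da\wedge\omega$. Since $\omega$ is exact on the cone, there is a closed form $\widehat\omega$ that vanishes on $W$ and equals $\omega$ beyond $\{s=2\}$. Subtract the same multiple of $\int i\,da\wedge\widehat\omega=0$.

The integrand is now at least $e(\gamma)/8$ on $O$. On $X_c$ it is at least $\frac18(|da|^2+|\nabla_A\Phi|^2+|\Phi|^4)-C$. Its integral over the neck is $\mathcal E(\gamma)$, by the 3-dimensional Weitzenb\"ock formula \cite[Section 4.5]{KM07}.
\end{proof}

\begin{lem}\label{decay}
There are positive constants $R_0,c,C$, independent of $T$ and $\tau$, with the following property. If $\|\F(\gamma)\|_{L^2}\le1$ and $\F(\gamma)=0$ on $O$, then after a gauge transformation in $\cG$ we have $\alpha>0$ on $O_{R_0}$ and
\[
\|\gamma-\gamma_0\|_{L^2_k(O_R)}\le Ce^{-cR}\qquad(R_0\le R\le\tau).
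\]
\end{lem}

\begin{proof}
We first record a local estimate. Suppose that $\int e(\gamma)$ is small on a unit ball in $O$. In Coulomb gauge, with a suitable constant phase, the Poincar\'e inequality gives $\|\gamma-\gamma_0\|^2_{L^2_1}\le C\int e(\gamma)$. Elliptic regularity then gives $|\alpha|>\frac12$ on the ball of half the radius. In the gauge $\alpha>0$, it also bounds each $C^j$ norm of $\gamma-\gamma_0$ there by $C_j(\int e(\gamma))^{1/2}$.

Put $E(R)=\int_{O_R}e(\gamma)$. We claim that
\begin{equation}\label{step}
E(R+3)\le C\bigl(E(R)-E(R+3)\bigr)\qquad(s_0\le R\le\tau-3).
\end{equation}
By Lemma \ref{energy} this needs proof only when $E(R)-E(R+3)$ is small. The local estimate then applies on $\{R+1\le s\le R+2\}$. On this region, pass to the gauge $\alpha>0$, interpolate linearly from $\gamma_0$ to $\gamma$, and return to the original gauge. We obtain a configuration $\gamma'$ on $O_{R+1}$ that equals $\gamma$ on $O_{R+2}$ and is gauge equivalent to $\gamma_0$ near $\{s=R+1\}$. It satisfies
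\[
\|\F(\gamma')\|^2\le C\bigl(E(R)-E(R+3)\bigr).
\]
Near $\{s=R+1\}$ the form $a'$ is closed and $\omega$ is exact. Hence $\int da'\wedge da'=\int da'\wedge\omega=0$ by Stokes' theorem. The computation in Lemma \ref{energy} therefore applies on $O_{R+1}$ with no boundary terms, and gives $\frac18\int e(\gamma')\le\|\F(\gamma')\|^2$. This proves \eqref{step}.

It follows that $E(R)\le Ce^{-cR}$ for $R\le\tau$. For a fixed large $R_0$, the local estimate then holds throughout $O_{R_0}$, and we can sum it over a cover. The phase of $\alpha$ on $O_{R_0}$ tends to $1$ at infinity. It has a logarithm tending to $0$, because $H^1(Z,Y';\Z)=0$; for $\tau=\infty$ this is automatic. So the phase extends to an element of $\cG$.
\end{proof}

Solutions with bounded energy subconverge in $C^\infty$ on interior regions after gauge transformations \cite[Chapter 5]{KM07}. The transformations used on different regions can be patched, since their ratios subconverge on the overlaps. Lemma \ref{decay} shows that nothing is lost on the end. Thus a sequence of solutions on $W^+_{\tau_i}$, with $\tau_i\to\infty$, subconverges to a point of $\cM$, with uniformly small tails.

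\section{Naturality under symplectic cobordisms}\label{nat}

We prove Theorem \ref{natural}. The diffeomorphism of moduli spaces below is the one of \cite{MR}. We construct it again in order to follow the index bundles. Fix $\nu$ so that $\cM$ is regular, and let $\cB_\tau$ and $\cM_\tau$ denote the spaces for $W^+_\tau$.

\subsection{Configuration spaces}
Using a mapping cylinder, choose a finite complex $\cK\supset\cM$ and a homotopy equivalence $j:\cK\to\cB$ that extends the inclusion. We may take $j$ to be continuous in all Sobolev norms. For large $R_1$, each point of $j(\cK)$ has a representative $\gamma$ with $\alpha>0$ on $O_{R_1}$. It is unique up to gauge transformations that equal $1$ there.

Let $\chi_\tau$ be a cut-off function that drops from $1$ to $0$ on $\{\tau/2\le s\le\tau/2+1\}$. Then $\gamma^\tau=\gamma_0+\chi_\tau(\gamma-\gamma_0)$ is a configuration on $W_\tau^+$, and we obtain a map $j_\tau:\cK\to\cB_\tau$. On fundamental groups it induces
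\[
H^1(W,Y;\Z)\to H^1(W\cup Z,Y';\Z).
\]
This is an isomorphism by the exact sequence of the triple $(W\cup Z,Z,Y')$. Hence $j_\tau$ is a homotopy equivalence.

\subsection{Index bundles}
For sections supported in the nearly flat region $O$ we have $\|x\|_{L^2_1}\le C\|\cD_{\gamma_0}x\|_{L^2}$, and likewise for the adjoint; see the proof of \cite[Theorem 3.3]{KM97}. This persists under $C^0$-small changes of $\gamma_0$. So there is an $R$ such that
\begin{equation}\label{linear}
\|x\|_{L^2_1}\le C\bigl(\|\cD_{\gamma^\tau}x\|_{L^2}+\|x\|_{L^2(W_\tau^+\setminus O_R)}\bigr),
\end{equation}
and likewise for the adjoint, uniformly over $\cK$ and over large $\tau$.

Choose an equivariant family $\iota$ of linear maps from $\R^m$ to compactly supported sections, such that $\cD_\gamma\oplus\iota$ is onto over $\cK$. We claim that for large $\tau$ the operators $\cD_{\gamma^\tau}\oplus\iota$ are onto, with uniformly bounded right inverses. If not, there are $\tau_i\to\infty$, points $\gamma_i\to\gamma$ of $\cK$, and unit vectors $y_i$ whose images under the adjoints tend to zero. By \eqref{linear} and Rellich's lemma, the $y_i$ subconverge locally to a non-zero element of $\ker(\cD_\gamma\oplus\iota)^*$. This is impossible. Uniform elliptic estimates give the bounds in the higher Sobolev norms.

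Consequently, multiplying an element of $\ker(\cD_\gamma\oplus\iota)$ by $\chi_\tau$ gives a vector that is $o(1)$-close to $\ker(\cD_{\gamma^\tau}\oplus\iota)$. Orthogonal projection defines an injection $I_\tau$ between these kernels. It is onto for large $\tau$. Otherwise the same limit argument, applied to unit kernel vectors orthogonal to its image, would give a non-zero element of $\ker(\cD_\gamma\oplus\iota)$ orthogonal to that kernel.

Thus $I_\tau$ identifies $j^*\ind\cD$ with $j_\tau^*\ind\cD$. Together with the homotopy equivalences $j$ and $j_\tau$, it gives an isomorphism
\begin{equation}\label{iso}
\Omega(W,\s)\cong\Omega(W\cup Z,\s\cup\s_\omega).
\end{equation}

\subsection{Moduli spaces}
Over $\cM$ the preceding argument applies with $\iota=0$. The error $\F(\gamma^\tau)$ tends to zero, together with its derivative along $\cM$. The Sobolev multiplication constants are uniform in $\tau$. So the implicit function theorem gives a $\delta>0$, independent of large $\tau$, and a unique $x=x_\tau(\gamma)$ with
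\[
\|x\|_{L^2_k}<\delta,\qquad x\perp\ker\cD_{\gamma^\tau},\qquad \mathbf d^*_{\gamma^\tau}x=0,\qquad \F(\gamma^\tau+x)=0 .
\]
Moreover $x_\tau\to0$ in $C^1(\cM)$, and the solutions $G_\tau(\gamma)=\gamma^\tau+x_\tau(\gamma)$ are regular.

The tangent spaces of $j_\tau(\cM)$ are $o(1)$-close to the kernels, and the operator $\mathbf d^*\mathbf d=\Delta+|\Phi|^2$ is uniformly invertible. So, after decreasing $\delta$, the slices defined by the first three conditions form a tubular neighborhood of $j_\tau(\cM)$ in $\cB_\tau$, of radius bounded below. By the last paragraph of Section \ref{est}, this neighborhood contains $\cM_\tau$ for large $\tau$. Hence $G_\tau:\cM\to\cM_\tau$ is a diffeomorphism.

Finally, $\gamma^\tau+tx_\tau(\gamma)$ is a homotopy from $j_\tau|_{\cM}$ to $G_\tau$, along which $\cD$ stays surjective. Under the resulting identification of kernels, $dG_\tau$ is $o(1)$-close to $I_\tau$. So these two bundle isomorphisms are homotopic, and \eqref{iso} sends $[\cM]$ to $[\cM_\tau]$. \qed

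\section{Adjunction inequality for Iida's invariant}\label{adj}

The main work is the following proposition. In it $X$ is either $W^+$ or a closed 4-manifold, and $\|v\|$ is the $L^2$ norm.

\begin{prop}\label{key}
Let $\Sigma\subset X$ be a closed surface of genus $g\ge1$ with
\[
[\Sigma]\cdot[\Sigma]=-n,\qquad n\ge4g,\qquad\langle c_1(\s),[\Sigma]\rangle=n+2g .
\]
Then there are a metric, a perturbation $\nu$, a number $\varepsilon>0$, and a gauge equivariant complex vector bundle $\cV\to\cC$ of rank $g$ with fibers $\cV_\gamma\subset\Gamma(S^-)$, such that
\[
\{(\gamma,v)\mid v\in\cV_\gamma,\ \|v\|\le\varepsilon,\ \F(\gamma)=(0,v)\}
\]
is compact modulo gauge and contains no point with $\|v\|=\varepsilon$.
\end{prop}

\subsection{The circle bundle}
Give $\Sigma$ a metric $g_\Sigma$ of constant curvature $-\kappa\le0$, so that $\kappa\operatorname{Area}(\Sigma)=2\pi(2g-2)$. Let $N^+$ be the total space of its normal bundle, with radial coordinate $t$. Choose a connection form $\vartheta$ with $d\vartheta=2\pi n\operatorname{vol}_\Sigma/\operatorname{Area}(\Sigma)$. Fix a smooth concave function $\sigma$ with $\sigma(t)=\sin t$ near $0$ and $\sigma(t)=1$ for $t\ge2$. For small $\ell>0$, give $N^+$ the metric
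\[
g_\Sigma+dt^2+\ell^2\sigma(t/\ell)^2\vartheta^2 .
\]
The fibers are totally geodesic, with Gauss curvature $K\ge0$. By O'Neill's formula, the scalar curvature is $2K-2\kappa+O(\ell^2)$.

Put $N=\{t\le1\}$ and $M=\partial N$. The metric is a product on $[1,\infty)\times M$. Since $n\ne0$, the class $c_1(\s)|_M$ is torsion and $H^1(\Sigma;\Z)=H^1(N;\Z)=H^1(M;\Z)$. We call a $\Spinc$ connection $B$ on $M$ flat if its determinant connection $B^t$ is flat.

\begin{lem}\label{three}
For small $\ell$, every critical point of $\cL$ has the form $(B,0)$ with $B$ flat. For every flat $B$ the operator $D_B$ is invertible, and on each circle fiber
\begin{equation}\label{gap}
\int|\nabla_B\psi|^2\ge c\,\ell^{-2}\int|\psi|^2
\end{equation}
for all spinors $\psi$, with $c>0$ independent of $\ell$.
\end{lem}

\begin{proof}
At a critical point $(B,\psi)$, the maximum principle gives
\[
|F_{B^t}|=|\psi|^2\le\kappa+O(\ell^2).
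\]
We show that any $B$ with $|F_{B^t}|\le\kappa+O(\ell^2)$ satisfies \eqref{gap} and has $\ker D_B=0$. The lemma follows from this.

Extend $B$ to a connection $A$ on $N$. Let $w=\frac i{2\pi}F_{A^t}$, and let $\varphi(x)$ be the integral of $w$ over the disk above $x\in\Sigma$. Write $\bar\varphi$ for the mean of $\varphi$. Stokes' theorem for $w\wedge\vartheta$ on $N\setminus\Sigma$ gives
\[
n\bar\varphi=\frac1{2\pi}\int_Mw\wedge\vartheta-(n+2g).
\]
The curvature bound gives $|\frac1{2\pi}\int_Mw\wedge\vartheta|\le2g-2+O(\ell^2)$. It also gives $\varphi-\bar\varphi=O(\ell)$, because the circle fibers have length $2\pi\ell$. Hence, up to an error $O(\ell)$,
\[
-1-\frac{4g-2}n\le\varphi(x)\le-1-\frac2n .
\]
So $\varphi$ stays a definite distance from the odd integers.

Each disk has total Gauss curvature $2\pi$, and its normal bundle has holonomy $1+O(\ell^2)$ around the boundary. Therefore the holonomy of $\nabla_B$ around the circle above $x$ is $-e^{\pi i\varphi(x)}+O(\ell^2)$. Its eigenvalues stay a definite distance from $1$, which proves \eqref{gap}. The Weitzenb\"ock formula now gives $\|D_B\psi\|^2\ge(c\ell^{-2}-C)\|\psi\|^2$.
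\end{proof}

\subsection{The disk bundle}
The form $\mathsf u=-\frac1{2\pi}d(\sigma'(t/\ell)\vartheta)$ is a Thom form supported in $N$, with $\int_\Sigma\mathsf u=-n$. Choose the reference connection $A_0$ on $N^+$ so that
\[
\tfrac i{2\pi}F_{A_0^t}=-(1+2g/n)\,\mathsf u .
\]

\begin{lem}\label{index}
For small $\ell$, the operator $D^+_{A_0}$ on $N^+$ has complex $L^2$ index $-g$.
\end{lem}

\begin{proof}
The structure $\s'=\s+PD[\Sigma]$ agrees with $\s$ on $M$, and $\langle c_1(\s'),[\Sigma]\rangle=2g-n$. So it has a connection $A'$ with $\frac i{2\pi}F_{A'^t}=\varphi'\mathsf u$, where $\varphi'=1-2g/n\in(0,1)$.

The form $2\pi\mathsf u$ is $K$ times the area form of the fibers, plus a term bounded independently of $\ell$. Hence the curvature term in the Weitzenb\"ock formula for $A'$ is at least $\frac12(1-\varphi')K-C\ge-C$, on both $S^+$ and $S^-$.

On the cylindrical part of each fiber of $N^+$ we have \eqref{gap}. The rest of the fiber is a fixed disk scaled by $\ell$. There, Kato's inequality and the Poincar\'e inequality bound $\int|\Phi|^2$ by $C\ell^2\int|\nabla\Phi|^2$ plus the mass of $\Phi$ on an adjacent collar. So $\|\nabla_{A'}\Phi\|^2\ge c\ell^{-2}\|\Phi\|^2$ on $N^+$. For small $\ell$, both $D_{A'}^\pm$ are therefore injective, and the index for $\s'$ is zero.

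By Lemma \ref{three} the index does not depend on the flat limit on $M$. By the index theorem \cite{APS}, the index for $\s$ is then
\[
\frac{c_1(\s)^2-c_1(\s')^2}8=\frac{-(n+2g)^2+(n-2g)^2}{8n}=-g .\qedhere
\]
\end{proof}

Fix such an $\ell$. Consider a solution on a piece of the cylinder, in temporal gauge, and put $q(t)=\|\Phi(t)\|^2_{L^2(M)}$. The Dirac equation gives
\[
q''\ge4\|D_{B(t)}\Phi\|^2-C\|\dot B\|_{C^0}\,q .
\]
The flat connections form a compact torus modulo gauge, on which $D_B$ is invertible. So there is a $\mu>0$ such that
\begin{equation}\label{convex}
q''\ge\mu^2q
\end{equation}
wherever the solution is sufficiently $C^1$-close, modulo gauge, to a constant flat solution.

Let $\mathcal H$ be the space of imaginary harmonic 1-forms on $\Sigma$, pulled back to $N^+$.

\begin{lem}\label{generic}
For a generic $\nu$ supported in $\operatorname{int}N$, there is a connection $A_1$ on $N^+$ with the following properties. Every solution on $N^+$ with finite energy on the end is gauge equivalent to $(A_h,0)$, where $A_h=A_1+h$ and $h\in\mathcal H$. For every $h$, the operator $D^+_{A_h}$ is injective on $L^2$, with cokernel of dimension $g$.
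\end{lem}

\begin{proof}
A solution of finite energy approaches the critical set of $\cL$. By \eqref{convex} its spinor decays exponentially. The coexact part $b$ of its connection then satisfies $\dot b+*db=O(q)$ and tends to zero, so it also decays exponentially. The closed part has derivative $O(q)$. Thus, after a gauge transformation, the solution is $(A_0+h+a,\Phi)$ with $h\in\mathcal H$ and with $a,\Phi$ in the exponentially weighted space $L^2_{k,\delta}$. Here $\delta>0$ is small and fixed.

We have $b_2^+(N)=0$, and $H^1(N)\to H^1(M)$ is an isomorphism. By the Hodge theory of \cite{APS}, $d^+$ therefore maps a closed complement $\mathcal S$ of the exact forms in $L^2_{k,\delta}$ isomorphically onto the self-dual forms in $L^2_{k-1,\delta}$. For $\varsigma\in\{0,1\}$ consider the map
\[
(h,a,\Phi)\longmapsto\bigl(\rho(d^+a)-\varsigma(\Phi\Phi^*)_0+\nu,\ D^+_{A_0+h+a}\Phi\bigr)
\]
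on $\mathcal H\times\mathcal S\times L^2_{k,\delta}$. By Lemma \ref{index} it is Fredholm, of real index $2g-2g=0$.

For generic $\nu$, all zeros with $\Phi\ne0$ are regular, for both values of $\varsigma$. This is the usual transversality argument. A cokernel element orthogonal to all variations of $\nu$ has its first component zero on $N$. Varying $a$ shows that its second component vanishes at the points of $N$ where $\Phi\neq0$. Unique continuation then shows that it is zero.

Regular zeros of a map of index zero are isolated. But zeros with $\Phi\ne0$ lie on free $S^1$-orbits, so there are none. Let $A_1=A_0+a_1$, where $a_1\in\mathcal S$ solves $\rho(d^+a_1)=-\nu$. The case $\varsigma=1$ gives the first assertion, and the case $\varsigma=0$ gives the injectivity. The dimension of the cokernel follows from Lemma \ref{index}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let $X(T)$ be $X$ with a metric and perturbation that agree with the above on $\{t\le T\}\subset N^+$, and are fixed elsewhere.

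\smallskip
\emph{The bundle $\cV$.} Fix a smooth function $\chi\ge0$, not identically zero, supported in $\operatorname{int}N$. Put $V_h=\chi\cdot\ker D^-_{A_h}$. By unique continuation, $\langle\chi\psi,\psi\rangle_{L^2}>0$ for every non-zero $\psi\in\ker D^-_{A_h}$. So $V_h$ has dimension $g$, and
\begin{equation}\label{transverse}
V_h\cap\operatorname{im}D^+_{A_h}=0 .
\end{equation}
For $\gamma=(A,\Phi)$, write $A|_N=A_h+df+a'$, with $a'$ orthogonal in $L^2(N)$ to the closed forms. This determines $h$, and determines the imaginary function $f$ up to a constant. Define $\cV_\gamma=e^{-f}V_h$. This is a smooth gauge equivariant bundle, which depends only on $A|_N$.

\smallskip
\emph{Compactness.} Suppose that $\F(\gamma)=(0,v)$, with $v\in\cV_\gamma$ and $\|v\|\le1$. Lemma \ref{energy} bounds the energy independently of $T$. On $N$ choose the gauge in which $f=0$ and $h$ lies in a fixed fundamental domain. Then $v$ is bounded in $C^\infty$. Also $a'$ is bounded in $L^2_1(N)\subset L^4(N)$, since $da'$ is bounded in $L^2(N)$. So $D^-_Av$ is bounded in $L^4$.

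The Weitzenb\"ock formula and Kato's inequality give $\Delta|\Phi|\le C|\Phi|+|D_A^-v|$ weakly. This bounds $\Phi$ in $L^\infty$ on interior subsets of $N$, and elliptic bootstrapping gives $C^\infty$ bounds there. Away from the support of $\chi$ we have $v=0$, and Section \ref{est} applies. Hence we have $C^\infty$ bounds modulo gauge on regions of unit size, uniformly in $T$. With Lemma \ref{decay}, this also proves the asserted compactness for each $T$ and each $\varepsilon\le1$.

\smallskip
\emph{Non-existence.} We show that $\varepsilon=1/T$ works for large $T$. Suppose instead that there are solutions $(\gamma_T,v_T)$ with $\|v_T\|=1/T$, for a sequence $T\to\infty$. After gauge transformations, a subsequence converges on compact subsets of $N^+$ to a solution of $\F=0$ of finite energy. By Lemma \ref{generic} we may take the limit to be $(A_h,0)$. We may also assume that $Tv_T$ converges to a unit vector $v_\infty\in V_h$.

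There is an $R$ such that \eqref{convex} holds on $[R,T-R]$ for all large $T$. Otherwise, a limit of translates would be a non-constant trajectory of finite energy on $\R\times M$. Along such a trajectory $\cL$ drops strictly from one critical value to another. But $\cL$ is gauge invariant, because $c_1(\s)|_M$ is torsion, and it has only one critical value by Lemma \ref{three}.

The maximum principle applied to \eqref{convex} gives
\[
q_T(t)\le q_T(R)\,e^{-\mu(t-R)}+Ce^{-\mu(T-R-t)}\qquad(R\le t\le T-R).
\]
Put $m_T=1/T+\|\Phi_T\|_{L^2(\{t\le R+1\})}$. Elliptic estimates for the equation $D^+_{A_T}\Phi_T=v_T$ give $q_T(R)\le Cm_T^2$. Also $e^{-\mu T}/m_T^2\to0$. Therefore $\Phi_T/m_T$ subconverges on compact subsets of $N^+$ to an exponentially decaying spinor $\Phi_\infty$. For some $c\ge0$ it satisfies
\[
D^+_{A_h}\Phi_\infty=c\,v_\infty,\qquad c+\|\Phi_\infty\|_{L^2(\{t\le R+1\})}=1 .
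\]
By \eqref{transverse} we have $c=0$. Then $\Phi_\infty=0$, because $D^+_{A_h}$ is injective. This contradicts the second equation. \qed

\subsection{Proof of Theorem \ref{general}: closed surfaces}
We first prove the bound $\lambda(\Sigma)\le2g(\Sigma)$ and case (a) together. Suppose that one of them fails. Adding trivial handles to $\Sigma$ if necessary, we may assume that $\lambda(\Sigma)=2g\ge2$, where $g$ is the genus, and that $H_1(\Sigma;\Q)\to H_1(W,Y;\Q)$ is not injective. Orient $\Sigma$ so that $\langle c_1(\s),[\Sigma]\rangle\ge0$. After blow-ups as in (B), the hypotheses of Proposition \ref{key} hold. By Theorem \ref{natural} we still have $\Psi\ne0$.

We claim that the bundle $\cV/\cG\to\cB$ has a nowhere zero section. Fix $x\in\Sigma$. Represent a basis of $H^1(W,Y;\Z)$ by maps $u_i:W^+\to S^1$ that equal $1$ at $x$ and on the support of $\Phi_0$, and whose restrictions to $N$ are pulled back from harmonic maps on $\Sigma$. The configurations $(A_0+\sum t_iu_i^{-1}du_i,\Phi_0)$ form a torus $\mathbb T$, whose inclusion in $\cB$ is a homotopy equivalence.

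The spaces $V_h$, modulo harmonic gauge transformations based at $x$, form a bundle over the Jacobian $H^1(\Sigma;\R)/H^1(\Sigma;\Z)$. Over $\mathbb T$, the bundle $\cV/\cG$ is the pull-back of this bundle under an affine map. The linear part of that map is the restriction $H^1(W,Y;\R)\to H^1(\Sigma;\R)$, which is not onto. So the image is a torus of dimension less than $2g$. A bundle of real rank $2g$ over such a torus has a nowhere zero section, and the claim follows.

Let $p$ be a smooth section with $\|p\|\equiv\varepsilon$, regarded as a perturbation of the Dirac equation. Its derivative is the sum of a finite rank operator and the term $\dot a\mapsto-\dot fp$. This term is compact, since $\dot f$ has one more derivative than $\dot a$ and $p$ has compact support. By Proposition \ref{key}, criterion (V) applies. So $\Psi=0$, a contradiction.

\smallskip
\emph{Case {\rm(b)}.} By (B) and Theorem \ref{natural}, we may assume that $\Sigma$ has a neighborhood $\Sigma\times D^2$. Choose a map $u:\Sigma\to S^1$ in a primitive class. The surface $\{(x,z)\mid 4z^2=u(x)\}$ is connected, has genus $2g-1$, and represents $2[\Sigma]$. The bound already proved gives $2\lambda(\Sigma)\le2(2g-1)$. Since $\lambda(\Sigma)$ is even, $\lambda(\Sigma)\le2g-2$.

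\smallskip
\emph{Case {\rm(c)}.} We use a covering argument of the kind found in \cite{RW,Na}. By case (a), we may assume that some map $u:(W,Y)\to(S^1,1)$ is essential on $\Sigma$. Choose an odd prime $p$ that does not divide $\m$, the class $[u|_\Sigma]$, or the order of the torsion of $H^2(W,Y;\Z)$. Let $\widetilde W\to W$ be the cyclic cover of degree $p$ defined by $u$. It is trivial over $Y$. Pull back data for which $\cM$ is regular. We claim that
\begin{equation}\label{modp}
\m(\widetilde W,\tilde\xi,\tilde\s)\equiv\pm\m(W,\xi,\s)\pmod p .
\end{equation}

The group $\Z/p$ acts on the configuration space $\widetilde\cB$. Since the gauge group acts freely, a fixed point determines a lift of the action to the spinor bundle. It therefore descends to a configuration for a relative $\Spinc$ structure $\s_1$ on $W$ that pulls back to $\tilde\s$. By the transfer, $p(\s_1-\s)=0$ in $H^2(W,Y;\Z)$, so $\s_1=\s$. A gauge transformation between two invariant configurations is itself invariant. Hence the fixed set is $\cB$.

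Along $\cB$, the linearization is the direct sum of $\cD$ and of $(p-1)/2$ complex linear operators, obtained by twisting $\cD$ with flat line bundles. These bundles deform to the trivial one through the flat connections $t\,u^{-1}du$. So each twisted operator has index $d(\s)=0$.

Near the finitely many fixed solutions, make the twisted operators invertible by small complex linear perturbations of finite rank. Elsewhere the action is free, and we can achieve transversality equivariantly. Complex operators have canonically oriented determinant lines, and $\cB$ is connected. So the fixed solutions contribute $\pm\m(W,\xi,\s)$. As $p$ is odd, the action preserves orientations, and each free orbit contributes $\pm p$. This proves \eqref{modp}.

In particular $\Psi(\widetilde W,\tilde\xi,\tilde\s)\ne0$. The preimage $\widetilde\Sigma$ of $\Sigma$ is connected, and the bound $\lambda(\widetilde\Sigma)\le2g(\widetilde\Sigma)$ reads $p\lambda(\Sigma)\le p(2g-2)+2$. Hence $\lambda(\Sigma)\le2g-2$. \qed

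\subsection{Proof of Theorem \ref{general}: Legendrian links and spheres}
To prove (ii), take the connected sum of one component of $L$ with a Legendrian right-handed trefoil with $tb=1$ and $r=0$ in a Darboux ball. Take the corresponding boundary sum of $\Sigma$ with a pushed-in Seifert surface. This raises $tb$ and $-\chi$ by $2$ and preserves $r$, so it does not change the inequality to be proved. The new surface contains a non-separating curve that lies in a ball.

Now attach Weinstein handles as in (H). By Theorem \ref{natural} the invariant remains non-zero. The closed surface $\widehat\Sigma$ satisfies condition (a), so $\lambda(\widehat\Sigma)\le-\chi(\widehat\Sigma)$. By \eqref{cap}, this is (ii).

To prove (iii), let $S$ be a sphere with $[S]\cdot[S]\ge0$. The bound $\lambda(S)\le0$ gives $[S]\cdot[S]=0$ and $\langle c_1(\s),[S]\rangle=0$. Suppose that $[S]$ has infinite order in $H_2(W;\Z)$. By duality, there is a properly embedded surface $F$ with $F\cdot S\neq0$. We may take its boundary to be a non-empty Legendrian link $L$.

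Blow up once, which preserves $\Psi\ne0$. Tubing $E$ to $j$ parallel copies of $S$ gives a sphere $E_j$ of self-intersection $-1$ in the class $E+jS$. The reflection in $E_j$ is a diffeomorphism supported near $E_j$. It takes $F$ to a surface $F_j$ in the class $F+2j(F\cdot S)E_j$, with the same boundary, the same Euler characteristic and the same $tb$. On the other hand,
\[
r(L,F_j)=r(L,F)+2j(F\cdot S).
\]
For large $j$ this contradicts (ii). \qed

\section{Adjunction inequality for the equivariant Bauer--Furuta invariant}\label{eq}

\begin{proof}[Proof of Theorem \ref{closed}]
Suppose that $\lambda(\Sigma)\ge\max\{2g(\Sigma),2\}$; otherwise there is nothing to prove. Add trivial handles until $\lambda(\Sigma)=2g$, where $g$ is the new genus. We must show that $\dv(X,\s)\ge g$. Blowing up with $\langle c_1,E\rangle=1$ changes neither $m$, $b_2^+$ nor the class $BF$ \cite[Corollary 4.2]{B}. So we may assume the hypotheses of Proposition \ref{key}.

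Let $\mathcal U$ be the Coulomb slice. Since $b_1(X)=0$, it is a Hilbert space, and the residual gauge group is $S^1$. On $\mathcal U$ the map $\F$ is the sum of a linear Fredholm map and a compact map. The bundle $\cV$ depends only on the connection $A$, which ranges over a contractible space. Choose a unitary trivialization $p_A:\C^g\to\cV_\gamma$. The map
\[
\mathcal U\times\C^g\ni(\gamma,z)\longmapsto\F(\gamma)-(0,p_A(z))
\]
is $S^1$-equivariant. It is again the sum of a linear Fredholm map and a compact map, so it is proper on closed bounded sets.

Let $U\subset\mathcal U$ be a sufficiently large closed ball. By Proposition \ref{key}, the map has no zeros on the boundary of $U\times\{|z|\le\varepsilon\}$. By properness it is bounded away from zero there. Finite dimensional approximation on this set, as in \cite{BF}, therefore defines a class in
\[
\{(\C^{m+g})^+,(\R^{b_2^+})^+\}^{S^1}.
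\]
Its restriction to $z=0$ is $BF(X,\s)$. Hence $\dv(X,\s)\ge g$.
\end{proof}

\section{Proofs of the applications}\label{app}

We use two theorems of Iida \cite{I}, both for $b_3(W)=0$. First, $\Psi(W,\xi,\s_\omega)=\pm1$ for a weak symplectic filling. Second, if $X$ is closed with $b_1(X)=0$, then
\[
\Psi(W\#X,\xi,\s\#\s_X)=\pm\Psi(W,\xi,\s)\wedge BF(X,\s_X),
\]
where the $S^1$-action on $BF$ is forgotten.

\begin{proof}[Proof of Proposition \ref{optimal}]
Suppose first that $|c|+m\le2g-2$. The disk bundle of Euler number $m$ over a surface of genus $g$ has a Stein structure whose first Chern class takes the value $c$ on the zero section \cite{Go}. It is obtained from $2g$ one-handles and a Legendrian knot with $tb=2g-1$ and $r=0$, stabilized $2g-2-m$ times with suitable signs. This filling has $b_3=0$ and $\Psi=\pm1$.

In the remaining case, $g=0$ and $|c|=-m$. Blow up the standard ball $|m|$ times and tube the exceptional spheres together, reversing the orientation if $c<0$. For $m=0$, take an unknotted sphere in the ball.
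\end{proof}

\begin{proof}[Proof of Corollary \ref{sums}]
Use the canonical $\Spinc$ structures on the symplectic summands. On $X_0$ use one with $c_1^2=-b_2$, which exists by Donaldson's theorem. By Bauer's calculation \cite{B} and Taubes' theorem \cite{Ta}, the non-equivariant invariant is $\pm1$ for $X_0$, and is the Hopf class $\eta$ for each other $X_i$. So the connected sum has $\Psi=\pm\eta^j\ne0$.

A symplectic surface $F$ satisfies $\lambda(F)\ge2g(F)-2$ by the adjunction formula. If $g(F)\ge2$ and $\Sigma$ is homologous to $F$, then $\lambda(\Sigma)=\lambda(F)>0$. Theorem \ref{main}(i) gives $2g(\Sigma)-2\ge\lambda(F)\ge2g(F)-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ot}]
Push the interior of an overtwisted disk into $W$. The result has Legendrian boundary, $tb=0$ and $\chi=1$. This violates the Bennequin inequality of Theorem \ref{general}.
\end{proof}

\end{document}
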